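\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathrm X}\newcommand{\MCS}{\mathrm{MCS}}
\newcommand{\NN}{\mathsf{Nil}}\newcommand{\GenNz}{\mathsf{Nil}^{\mathrm{gen},0}}
\newcommand{\I}{\mathcal I}\newcommand{\GenI}{\mathcal I^{\mathrm{gen}}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fj}{\mathfrak j}
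\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ev}{ev}
\title[A sharp structure theorem on nilsystems]{A sharp structure theorem for multiple correlation sequences on nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Shalom proved that an $\ell$-fold multiple correlation sequence on an ergodic nilsystem is the sum of an $\ell$-step nilsequence and a null generalized nilsequence of step $\ell$. We lower the step of the error term to $\ell-1$, remove the ergodicity assumption, and allow several commuting translations. For every $\ell$, the step $\ell-1$ is optimal in the class of all nilsystems. We also show that these sequences are uniform limits of integral combinations of \emph{ordinary} nilsequences whose step does not depend on the system. The step is $\ell$ when $\ell\leq3$, and at most $4\ell^2$ in general. In particular, the counterexample of Bri\"et and Green cannot be realized on a nilsystem.
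\end{abstract}
\maketitle

\section{Introduction}
Furstenberg \cite{Fur} deduced Szemer\'edi's theorem from the average behavior of the measures $\mu(A\cap T^{-n}A\cap\dots\cap T^{-\ell n}A)$. Their behavior at individual times $n$ is much less well understood. It is studied through the following sequences.

\begin{definition}[Multiple correlation sequences]
Let $\ell\geq1$ and let $\XX=(X,\mu,T)$ be an invertible probability-preserving system. We write $\MCS_\ell(\XX)$ for the set of sequences
$$a(n)=\int_X\prod_{i=0}^\ell f_i(T^{in}x)\,d\mu(x),\qquad f_0,\dots,f_\ell\in L^\infty(\mu).$$
\end{definition}

For $\ell=1$, the spectral theorem expresses $a$ as an integral of linear phases. This paper concerns substitutes for that formula when $\ell\geq2$ and $\XX$ is a nilsystem.

\subsection{Classes of sequences}
A \emph{$k$-step nilsystem} is a translation $x\mapsto\alpha x$ on $G/\Gamma$, equipped with the Haar measure. Here $G$ is a nilpotent Lie group of step at most $k$, and $\Gamma$ is discrete and co-compact. Neither connectedness nor ergodicity is part of the definition. We use the notation of \cite{Sh}.

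\begin{definition}[Structured and small sequences]
Let $k\geq1$.
\begin{itemize}
\item[(1)] A \emph{basic $k$-step nilsequence} has the form $F(\alpha^nx)$, with $F$ continuous on a $k$-step nilsystem. The closed span of these sequences in $\ell^\infty(\Z)$ is $\NN_k$. Taking instead Riemann-integrable functions on ergodic nilsystems gives the \emph{generalized} nilsequences.
\item[(2)] $\I_k$ is the closed span of the \emph{integral combinations} $\int_S\psi_t(n)\,d\nu(t)$. Here $\nu$ is a complex Borel measure on a compact metric space $S$, and the $\psi_t\in\NN_k$ are uniformly bounded and measurable in $t$. The same definition with generalized nilsequences gives $\GenI_k\supseteq\I_k$.
\item[(3)] A bounded sequence is \emph{null} if the averages of its absolute value over intervals tend to zero as their lengths tend to infinity.
\item[(4)] $\GenNz_k$ consists of the \emph{null generalized nilsequences} $F(\alpha^nx)$, where $F$ is a Riemann-integrable function on an ergodic $k$-step nilsystem and $F=0$ almost everywhere. We also put $\GenNz_0=c_0(\Z)$.
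\end{itemize}
\end{definition}

\subsection{Earlier work and main results}
Bergelson, Host and Kra \cite{BHK} showed that on an ergodic system every $\ell$-fold correlation sequence is an element of $\NN_\ell$ plus a null sequence. Decompositions of this kind were later obtained for polynomial iterates and non-ergodic systems \cite{Lei10,Lei15}, for commuting transformations (approximately in \cite{Fra15} and exactly in \cite{Leng}), and for nilpotent actions \cite{AH}. Frantzikinakis \cite[Problem~1]{Fra} asked for a description that is accurate at every time, namely whether $\MCS_\ell(\XX)\subseteq\GenI_\ell$. Bri\"et and Green \cite{BG} constructed a system with $\MCS_2(\XX)\not\subseteq\I_2$.

On a nilsystem the null part tends to zero when $\ell=1$. See \cite{ARS,FK} for the ergodic case and \cite{Her} for the general case. Conjectures of Frantzikinakis--Kuca \cite{FK} and Leibman \cite{Lei10} predicted the same for larger $\ell$. Shalom \cite{ShEx} disproved them by an ergodic example with $\ell=2$, and then found the following replacement.

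\begin{theorem}[Shalom \cite{Sh}]\label{Sh:thm}
If $\XX$ is an ergodic nilsystem and $\ell\geq1$, then
$$\MCS_\ell(\XX)\subseteq\NN_\ell+\GenNz_\ell\subseteq\GenI_\ell.$$
\end{theorem}

Our first result shows that one step fewer suffices for the error term, under weaker hypotheses.

\begin{theorem}[Structure theorem with an error of lower step]\label{main:thm}
Let $\ell\geq1$, let $X=G/\Gamma$ be a nilmanifold of any step, and let $\alpha_0,\dots,\alpha_\ell\in G$. Suppose that the $\alpha_i$ commute, or that $G$ is connected. Then for all $f_0,\dots,f_\ell\in L^\infty(X)$,
$$\int_X\prod_{i=0}^\ell f_i(\alpha_i^nx)\,dx=\psi(n)+\rho(n),$$
where $\psi$ is a basic $\ell$-step nilsequence and $\rho\in\GenNz_{\ell-1}$. In particular, every nilsystem $\XX$, ergodic or not, satisfies
$$\MCS_\ell(\XX)\subseteq\NN_\ell+\GenNz_{\ell-1}.$$
\end{theorem}

The example in \cite{ShEx} is a $1$-step generalized nilsequence, so one might hope that step $1$ always suffices. In fact, no further reduction is possible, whatever auxiliary nilsystem is used to describe the error.

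\begin{theorem}[Optimality of the step]\label{sharp:thm}
Write $\NN=\bigcup_k\NN_k$.
\begin{itemize}
\item[(i)] For every $\ell\geq2$ there is a nilsystem $\XX$ with $\MCS_\ell(\XX)\not\subseteq\NN+\GenNz_{\ell-2}$.
\item[(ii)] For every $m\geq1$ there is an ergodic nilsystem $\XX$ with $\MCS_{2m+1}(\XX)\not\subseteq\NN+\GenNz_{m-1}$.
\end{itemize}
\end{theorem}

We turn to the integral representation in Theorem~\ref{Sh:thm}. For an $r$-step nilsystem, the inclusion $\MCS_\ell(\XX)\subseteq\I_r$ follows directly from the definitions \cite{Sh}. We remove the dependence on $r$ without using discontinuous functions.

\begin{theorem}[Integral combinations of ordinary nilsequences]\label{int:thm}
Let $\XX$ be a nilsystem of any step, ergodic or not, and let $\ell\geq1$.
\begin{itemize}
\item[(i)] If $\ell\leq3$, or if $\XX$ has step at most $\ell+1$, then $\MCS_\ell(\XX)\subseteq\I_\ell$.
\item[(ii)] In all cases, $\MCS_\ell(\XX)\subseteq\I_{4\ell^2}$.
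\end{itemize}
\end{theorem}

Since $\I_k$ is closed, the theorem passes to inverse limits. Thus the Bri\"et--Green sequence is not a $2$-fold correlation sequence of any inverse limit of nilsystems.

\begin{remark}
Two questions are left open. Within the smaller class of ergodic nilsystems, the least possible step of the error is $\ell-1$ for $\ell\leq2$, by Theorem~\ref{main:thm} and \cite{ShEx}. For $\ell\geq3$ we only place it between $\lfloor(\ell-1)/2\rfloor$ and $\ell-1$. We also do not know whether $4\ell^2$ can be replaced by $\ell$ when $\ell\geq4$.
\end{remark}

\subsection{Outline of the proofs}
Following Leibman \cite{Lei10} and Shalom \cite{Sh}, we regard a correlation as an integral over a translate of the diagonal in $X^{\ell+1}$. From \cite{Sh} we take the idea of detecting exceptional times by horizontal characters, which yield polynomials in $n$ with variable coefficients. Our new ingredient for Theorem~\ref{main:thm} is Lemma~\ref{comm:lem}. It shows that the coefficients of positive powers of $n$ depend only on an $(\ell-1)$-step quotient. No degree lowering is needed.

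For Theorem~\ref{sharp:thm} we construct a set of times that has Gowers-uniform weights at infinitely many scales, and so cannot be covered by null generalized nilsequences of low step. We then build nilsystems for which all these times are exceptional.

For Theorem~\ref{int:thm} we interpolate the index $i\in\{0,\dots,\ell\}$ by a real variable $s$. Each limit of translated diagonals is then described by a Lie algebra of polynomials in $s$. After passing to a suitable quotient, these polynomials are determined by their first $k$ coefficients, with $k=\ell$ or $k=4\ell^2$. This information can be read off by sequences in $\I_k$.

\section{Preliminaries}
\subsection{Conventions}
We use the basic theory of nilmanifolds as in \cite{CG,HK}. In particular, orbit closures in nilsystems are ergodic nilsystems, and ergodicity, minimality and unique ergodicity are equivalent. Passing to an orbit closure in a product shows that $\GenNz_k$ is a linear space. If $\rho\in\GenNz_k$ with $k\geq1$, then $|\rho|$ is dominated by basic $k$-step nilsequences of arbitrarily small mean, so $\rho$ is null. A null nilsequence is zero, by uniform recurrence. Hence nil plus null decompositions are unique. We write $e(t)=e^{2\pi it}$.

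Let $G$ be connected, simply connected and nilpotent, with Lie algebra $\fg$ and lower central series $(G_j)$. A lattice $\Gamma$ defines a rational structure on $\fg$. A set of rational points lies in a lattice if and only if its logarithms have bounded denominators. If $H\leq G$ is connected with rational Lie algebra, then $H\Gamma$ is closed, and $m_H$ denotes the Haar probability measure on $H\Gamma/\Gamma$. A \emph{horizontal character} is a continuous homomorphism $\chi:G\to\R$ with $\chi(\Gamma)\subseteq\Z$; we identify it with its derivative. Translation by $\exp A$ is ergodic exactly when $\chi(A)\notin\Z$ for all $\chi\neq0$. The flow $\exp(tA)$ is minimal exactly when $\chi(A)\neq0$ for all $\chi\neq0$.

Such a group $H$, with a lattice $\Lambda$, is \emph{graded} if it is given a rational Lie algebra grading $\fh=\bigoplus_{j\geq1}\fh^{(j)}$. The dilation $\delta_s$ multiplies $\fh^{(j)}$ by $s^j$. A polynomial $Q$ on $H$ has \emph{weighted degree} at most $k$ if each $s\mapsto Q(\delta_sg)$ has degree at most $k$. The group acts on polynomials by $(g\cdot Q)(y)=Q(yg)$. The corresponding derivative $\partial_v$, for $v\in\fh^{(j)}$, lowers the weighted degree by $j$. If $\cQ$ is a finite-dimensional invariant rational space of polynomials, we form the nilpotent group
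\begin{equation}\label{semi:eq}
\cQ\rtimes H,\qquad(Q,g)(Q',g')=(Q+g\cdot Q',gg').
\end{equation}
It has the lattice $\cQ_\Z\rtimes\Lambda$, where $\cQ_\Z=\{Q\in\cQ:Q(\Lambda)\subseteq\Z\}$.

\subsection{Reduction to connected groups}
As we do not require ergodicity, the usual suspension construction allows us to work with connected groups.

\begin{lemma}[Suspension]\label{susp:lem}
Let $X=G/\Gamma$ be an $r$-step nilmanifold and let $\beta_1,\dots,\beta_d\in G$ commute. There are a connected, simply connected $r$-step group $\widetilde G$, commuting elements $\widetilde\beta_j\in\widetilde G$, and a finite disjoint union $M$ of nilmanifolds of $\widetilde G$, with an invariant probability measure, such that $(X,(\beta_j))$ is both a measurable factor and a topological subsystem of $(M,(\widetilde\beta_j))$.
\end{lemma}
\begin{proof}
Let $\widehat G$ be the universal cover of the identity component of $G$. For $t\in\R^d$, the map $\exp(\sum_jt_j\log\Ad\beta_j)$ defines an automorphism $\sigma_t$ of $\widehat G$. Put $\widetilde G=\widehat G\rtimes_\sigma\R^d$. Both $\ad\fg$ and the maps $\log\Ad\beta_j$ send the Lie algebra of $\overline{G_i}$ into that of $\overline{G_{i+1}}$. Hence $\widetilde G$ has step at most $r$.

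Let $M$ be the quotient of $X\times\R^d$ by $(x,t+k)\sim(\beta_1^{k_1}\cdots\beta_d^{k_d}x,t)$ for $k\in\Z^d$. Let $\R^d$ translate $t$, and let $g\in\widehat G$ send $(x,t)$ to $(\sigma_{-t}(g)x,t)$. This is an action of $\widetilde G$ that preserves the product measure and has open orbits and discrete stabilizers. Since $M$ is compact, it is a finite union of nilmanifolds. Take the $\widetilde\beta_j$ to be the standard basis of $\R^d$. The embedding is $x\mapsto(x,0)$, and the factor map is $(x,t)\mapsto x$ for $t\in[0,1)^d$.
\end{proof}

\subsection{Control and equidistribution}
The next two lemmas are from \cite{Sh}. We include their short proofs.

\begin{lemma}[Controlled sequences]\label{control:lem}
Let $(\Omega,S)$ be an ergodic $k$-step nilsystem with $k\geq1$, let $\omega_0\in\Omega$, and let $E\subseteq\Omega$ be a null set. Suppose that $\rho$ is bounded, and that $\rho(n_i)\to0$ whenever $|n_i|\to\infty$ and $S^{n_i}\omega_0$ converges to a point outside $E$. Then $\rho\in\GenNz_k$.
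\end{lemma}
\begin{proof}
If $\Omega$ is finite, then $E=\emptyset$ and $\rho\in c_0(\Z)$, and we may replace $\Omega$ by an irrational rotation. So assume that the orbit points are distinct. Put $F(S^n\omega_0)=\rho(n)$, and $F=0$ off the orbit. Then $F$ vanishes and is continuous at every point outside the union of $E$ and the orbit.
\end{proof}

\begin{lemma}[Equidistribution of subgroups]\label{equi:lem}
Let $J/\Lambda$ be a nilmanifold with $J$ connected and simply connected. For every $F\in C(J/\Lambda)$ and $\varepsilon>0$ there is a finite set of non-zero horizontal characters with the following property. If $H\leq J$ is connected and rational, and none of these characters vanishes on $H$, then $|\int F\,dm_H-\int F\,dm_J|\leq\varepsilon$.
\end{lemma}
\begin{proof}
We may assume that $F$ is Lipschitz. By Green and Tao \cite[Theorem~1.16]{GT12}, there are a constant $C$ and a finite set of non-zero horizontal characters such that, for all $h\in J$ and $N\geq1$, the inequality $|\E_{n\leq N}F(h^n\Lambda)-\int F\,dm_J|>\varepsilon$ forces $\|\chi(h)\|_{\R/\Z}\leq C/N$ for some $\chi$ in the set. Suppose that $|\int F\,dm_H-\int F\,dm_J|>\varepsilon$. Choose $h\in H$ ergodic on $H\Lambda/\Lambda$ and let $N\to\infty$. One of the characters satisfies $\chi(h)\in\Z$, and therefore vanishes on $H$.
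\end{proof}

\section{Proof of Theorem~\ref{main:thm}}\label{main:sec}
By Lemma~\ref{susp:lem}, or by passing to the universal cover, we may assume that $G$ is connected and simply connected. Commutativity will not be used again.

Write $(\alpha_0,\dots,\alpha_\ell)=\exp\mathbf A$. Let $\Delta\leq G^{\ell+1}$ be the diagonal, with Lie algebra $\fd$. Give $G^{\ell+1}\times\R$ the lattice $\Gamma^{\ell+1}\times\Z$, and let $L$ be its smallest connected rational subgroup containing all the elements
$$g_t=(\exp(t\mathbf A),t),\qquad t\in\R.$$
Let $\Lambda$ be the induced lattice in $L$, and let $\tau:L\to\R$ be the last coordinate. The group $L$ acts on $X^{\ell+1}$ and on $\fg^{\ell+1}$ through its projection to $G^{\ell+1}$. Let $\fj$ be the smallest $L$-invariant subalgebra of $\fg^{\ell+1}$ containing $\fd$. It is rational. Put
\begin{equation}\label{mu:eq}
J=\exp\fj,\qquad\mu_n=g_nm_\Delta,\qquad\overline\mu_n=g_nm_J.
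\end{equation}
For $F=f_0\otimes\dots\otimes f_\ell$, the correlation sequence is $\int F\,d\mu_n$. We define
\begin{equation}\label{dec:eq}
\psi(n)=\int F\,d\overline\mu_n,\qquad\rho(n)=\int F\,d\mu_n-\int F\,d\overline\mu_n.
\end{equation}

\begin{lemma}\label{comm:lem}
The group $L_{\ell+1}$ projects into $J$. Moreover, every product of $\ell+1$ operators from $\ad\fl$ acts as zero on $U=\fj/[\fj,\fj]$.
\end{lemma}
\begin{proof}
Let $y_0,\dots,y_\ell\in\fg^{\ell+1}$ be projections of elements of $\fl$. Choose $d_i\in\fd$ so that the $i$-th coordinate of $y_i-d_i$ vanishes. Coordinate by coordinate, we see that
$$[y_0-d_0,[\dots,[y_{\ell-1}-d_{\ell-1},y_\ell-d_\ell]\dots]]=0,\qquad\prod_{i=0}^\ell\ad(y_i-d_i)=0.$$
The $y_i$ normalize $\fj$, and $d_i\in\fj$. Thus the first identity gives the first claim. The second identity gives the second claim, because $\ad d_i$ is zero on $U$.
\end{proof}

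\subsection{The structured term}
Since $J\supseteq\Delta$, every translate of $m_J$ or $m_\Delta$ has Haar marginals. Approximate the $f_i$ in $L^1$ by uniformly bounded continuous functions. By telescoping, the function $\Psi(l)=\int F\,d(lm_J)$ is then approximated uniformly on $L$, and $\rho$ is approximated uniformly on $\Z$. In particular, $\Psi$ is continuous.

The measure $m_J$ is invariant under $\Lambda$, which normalizes $J$, and under $L_{\ell+1}$, by Lemma~\ref{comm:lem}. Hence $\Psi$ descends to $L/L_{\ell+1}\Lambda$, and $\psi(n)=\Psi(g_n)$ is a basic $\ell$-step nilsequence.

\subsection{The exceptional set}
Let $\chi\neq0$ be a horizontal character of $J$, viewed as a rational functional on $U$. For $v\in\fd$ and $k\geq0$, define a polynomial on $L$ by
$$q_{k,v}(b)=\frac1{k!}\chi\bigl(\Ad(b^{-1})(\ad\mathbf A)^kv\bigr).$$
If $g_n=b\gamma$, then
\begin{equation}\label{poly:eq}
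\chi(\Ad(\gamma)v)=\sum_{k=0}^\ell n^kq_{k,v}(b).
\end{equation}
By Lemma~\ref{comm:lem}, $L_\ell$ acts trivially on the submodule $(\ad\fl)U$. Consequently, \emph{for $k\geq1$ the polynomial $q_{k,v}$ is a function on $L/L_\ell$}. The next lemma shows that the remaining coefficient $q_{0,v}$ never has to be examined.

\begin{lemma}\label{dich:lem}
For every $j\in\Z$, one of the following holds.
\begin{itemize}
\item[(a)] Some $v\in\fd$ satisfies $\chi(\Ad(l)v)=\chi(v)\neq0$ for all $l\in L$.
\item[(b)] Some $q_{k,v}$ with $k\geq1$ is not identically zero on $\tau^{-1}(j)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (b) fails. The span of the vectors $(\ad\mathbf A)^kv$, with $k\geq1$ and $v\in\fd$, is invariant under every $g_t$. Each element of $L$ has the form $b^{-1}g_t$ with $\tau(b)=j$. Hence the image of $[\mathbf A,\fd]$ in $U$ lies in the rational submodule
$$U_0=\bigcap_{l\in L}\ker(\chi\circ\Ad l).$$
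The elements of $\fl$ that map $\fd$ into $U_0$ therefore form a rational subalgebra containing $(\mathbf A,1)$. By minimality, this subalgebra is $\fl$. It follows that $\chi(\Ad(l)v)=\chi(v)$ for all $l\in L$ and $v\in\fd$. The vectors $\Ad(l)v$ span $U$ and $\chi\neq0$, so (a) holds.
\end{proof}

For each pair $(\chi,j)$ satisfying (b), choose $(k,v)$ with $k$ maximal, and let $E_{\chi,j}$ be the zero set of $q_{k,v}$ in $\tau^{-1}(j)$. This is a null, $L_\ell$-invariant subset of $\tau^{-1}(j)$. If $\ell=1$, it is empty, because $q_{k,v}$ is a non-zero constant. In that case let $\Omega$ be a point and put $E=\emptyset$.

For $\ell\geq2$, let
$$\Omega=\tau^{-1}(\Z)/L_\ell\Lambda,$$
with the translation by $g_1$, and let $E\subseteq\Omega$ be the image of the countable union of the sets $E_{\chi,j}$. Then $E$ is null. By the choice of $L$, no non-zero horizontal character of $L$ vanishes at $(\mathbf A,1)$, so the flow $g_t$ on $L/L_\ell\Lambda$ is minimal. The system $\Omega$ is the return map to the cross-section $\tau\equiv0\pmod1$. It is therefore minimal, and hence an ergodic $(\ell-1)$-step nilsystem.

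\subsection{The error term}
Suppose that $|n_i|\to\infty$ and that the image of $g_{n_i}$ in $\Omega$ converges to a point outside $E$. By Lemma~\ref{control:lem}, or directly when $\ell=1$, it remains to prove that $\rho(n_i)\to0$. It suffices to do this along a further subsequence, and for continuous $F$.

By compactness, we may write $g_{n_i}=b_i\gamma_i$ with $\gamma_i\in\Lambda$, $b_i\to b$ and $\tau(b_i)=j$ constant. Let $H_i\leq J$ be the rational subgroup with Lie algebra $\Ad(\gamma_i)\fd$. We claim that each horizontal character $\chi\neq0$ of $J$ is non-zero on $H_i$ for large $i$. In case (a) this is immediate. In case (b) we have $b\notin E_{\chi,j}$, so \eqref{poly:eq} gives
$$n_i^{-k}\chi(\Ad(\gamma_i)v)\longrightarrow q_{k,v}(b)\neq0.$$
Lemma~\ref{equi:lem} now shows that $m_{H_i}\to m_J$. Thus $\mu_{n_i}=b_im_{H_i}$ and $\overline\mu_{n_i}=b_im_J$ both converge to $bm_J$, and $\rho(n_i)\to0$. \qed

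\section{Proof of Theorem~\ref{sharp:thm}}
\subsection{A set of times of high step}
Recall that $\|f\|_{U^m[N]}^{2^m}$ is the average of the product of the values $f(n+\omega\cdot k)$, $\omega\in\{0,1\}^m$, conjugated when $|\omega|$ is odd, over all cubes contained in $\{1,\dots,N\}$. One has $|\E_{n\leq N}f(n)|\leq C_m\|f\|_{U^m[N]}$. More generally, if $m\geq2$, $\psi$ is a basic $(m-1)$-step nilsequence and $\varepsilon>0$, then
\begin{equation}\label{GT:eq}
|\E_{n\leq N}f(n)\psi(n)|\leq C(\psi,\varepsilon)\|f\|_{U^m[N]}+\varepsilon\,\E_{n\leq N}|f(n)|
\end{equation}
for all $N$ and all $f$. This is given by \cite[Proposition~11.2]{GT10} for Lipschitz functions and connected, simply connected groups. The general case follows from Lemma~\ref{susp:lem} and uniform approximation.

\begin{proposition}\label{set:prop}
Let $m\geq1$. There are a graded group $H$ whose Lie algebra is generated by $\fh^{(1)}$, a lattice $\Lambda$ with $\delta_i\Lambda\subseteq\Lambda$ for all $i\in\Z$, an element $A\in\fh^{(1)}$, a non-zero rational homogeneous polynomial $P$ of weighted degree $m+1$, and an infinite set $S\subseteq\N$, with the following properties.
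\begin{itemize}
\item[(i)] No non-zero rational linear form on $\fh^{(1)}$ takes a rational value at $A$.
\item[(ii)] For $n\in S$ we have $\exp(nA)=b_n\lambda_n$, where $(b_n)$ is bounded, $\lambda_n\in\Lambda$ and $P(\lambda_n)=0$.
\item[(iii)] If $\rho_1,\dots,\rho_t\in\GenNz_{m-1}$, then $\inf_{n\in S}\sum_j|\rho_j(n)|=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $r=2^{m+1}$ and $d=rm$. On $\R^{d+1}$, with coordinates $x_0,\dots,x_d$, consider the form
$$R(x)=\sum_{j=0}^{r-1}x_{jm+1}\cdots x_{jm+m}.$$
Fix $\xi\in\R^{d+1}$ with $1,\xi_0,\dots,\xi_d$ rationally independent, and let $h(n)\in\Z^{d+1}$ be the nearest integer vector to $n\xi$. Let $w$ be the indicator of $\{n:|n\xi-h(n)|_\infty\leq1/5\}$. Its mean is $\kappa=(2/5)^{d+1}$. For a prime $p$, put
$$w_p(n)=p\,w(n)\mathbf1_{p\mid R(h(n))}=w(n)+\sum_{c=1}^{p-1}w(n)e\bigl(cR(h(n))/p\bigr).$$

\emph{Uniformity of the weights.} If a cube lies in the support of $w$, then $h(n+\omega\cdot k)=h(n)+\sum_j\omega_jh(k_j)$. The alternating sum of $R\circ h$ over this cube is, up to sign, a sum of $r$ permanents of size $m$, formed from disjoint sets of coordinates of $h(k_1),\dots,h(k_m)$. By Weyl's theorem, $(n\xi,k_1\xi,\dots,k_m\xi)$ equidistributes modulo $p$ as $N\to\infty$. Thus the residues $h(k_j)\bmod p$ become uniform, independent, and independent of the event that the cube lies in the support of $w$.

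For a uniform $m\times m$ matrix $M$ over $\mathbb F_p$, the mean of $e(c\operatorname{per}(M)/p)$ is the probability that all coefficients of the last row in $\operatorname{per}(M)$ vanish. Each coefficient is a non-zero polynomial of degree $m-1$, so this probability is at most $m/p$. Hence each of the $p-1$ terms in the sum over $c$ has limiting $U^m[N]$-norm at most $(m/p)^{r/2^m}=(m/p)^2$. We can therefore fix $N(p)\geq p^2$ with
\begin{equation}\label{unif:eq}
\|w_p-w\|_{U^m[N(p)]}\leq m^2/p.
\end{equation}

\emph{The set $S$.} For $\beta\in\R$, let
$$S=\{n\in\N:|h_0(n)|\cdot\|\beta R(h(n))\|_{\R/\Z}\leq1\}.$$
If $\beta$ is sufficiently close to $p^{-1}\Z$, then $S$ contains every $n\leq N(p)$ with $w_p(n)\neq0$. By Baire's theorem, we can choose $\beta\notin\Q(\xi)$ so that this holds for infinitely many primes. In what follows, $p\to\infty$ along these primes, and averages are over $n\leq N(p)$.

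By \eqref{unif:eq}, $\E w_p\to\kappa$. Since $w_p\leq p$ and $N(p)\geq p^2$, the set $S$ is infinite. This gives (iii) when $m=1$. Let $m\geq2$, and let $\psi\geq\mathbf1_S$ be a basic $(m-1)$-step nilsequence. Then \eqref{GT:eq} and \eqref{unif:eq} give
$$\kappa+o(1)=\E w_p\leq\E w_p\psi=\E w\psi+o(1)\leq\E\psi+o(1).$$
So the mean of $\psi$ is at least $\kappa$. If (iii) failed, there would be such a $\psi$ with arbitrarily small mean. This proves (iii).

\emph{The group.} Let $\Phi=(R,x_0R)$, and let $V$ be the span of its partial derivatives of positive order. Its elements are pairs $Q=(Q_1,Q_2)$ of polynomials, and it contains $(1,x_0)$ and $(0,1)$. Define
$$H=V\rtimes\R^{d+1},\qquad(Q,h)(Q',h')=(Q+Q'(\cdot+h),h+h').$$
Give weight $1$ to $\R^{d+1}$ and weight $j$ to the derivatives of order $j$. Then $\fh^{(1)}$ generates $\fh$. Let $\Lambda$ consist of the elements with integer coefficients, and set
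$$A=(\beta\partial_\xi\Phi,\xi),\qquad P(Q,h)=Q_2(0)-h_0Q_1(0).$$
The polynomial $P$ is homogeneous of weighted degree $m+1$. Property (i) holds because the numbers $1,\xi_j,\beta\xi_j$ are rationally independent.

Let $n\in S$, write $h=h(n)$, and let $k$ be an integer nearest to $\beta R(h)$. The element $Q^*=\beta(\Phi(\cdot+h)-\Phi)$ of $V$ satisfies $Q_1^*(0)=k+O(1)$ and $Q_2^*(0)=h_0k+O(1)$. Round it to an element of $V$ with integer coefficients, and add bounded integer multiples of $(1,x_0)$ and $(0,1)$. This produces $Q=Q^*+O(1)$ with $Q_1(0)=k$ and $Q_2(0)=h_0k$. Then $\lambda_n=(Q,h)\in\Lambda$ and $P(\lambda_n)=0$. Finally, $\exp(nA)=(\beta(\Phi(\cdot+n\xi)-\Phi),n\xi)$. With $y=n\xi-h$ we obtain
$$\exp(nA)\lambda_n^{-1}=\bigl((Q^*-Q+\beta\Phi)(\cdot+y)-\beta\Phi,\ y\bigr),$$
which is bounded. This proves (ii).
\end{proof}

\subsection{The nilsystems}
We treat both parts of the theorem together, using the data of Proposition~\ref{set:prop}. For part (i), put $\ell=m+1$ and $U=P$. For part (ii), put $\ell=2m+1$ and $U=P^2$.

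Let $\cQ$ be the span of the translates $g\cdot U$. Then $\cQ=\R U\oplus\cQ'$, where $\cQ'$ is spanned by the derivatives $\partial_{v_1}\cdots\partial_{v_j}U$ with $j\geq1$ and $v_i\in\fh^{(1)}$. Let $G=\cQ\rtimes H$, with the lattice $\Gamma$ described after \eqref{semi:eq}. For $\theta\in\R$, put
$$x_\theta=(\theta U,1),\qquad\alpha=x_\theta^{-1}\exp(A)x_\theta=\exp(\theta\partial_AU,A).$$
In part (i), take $\theta=0$ and $G_*=G$. In part (ii), take $\theta$ outside the field generated by the coordinates of $A$, and $G_*=\cQ'\rtimes H$. Our nilsystem is the translation by $\alpha$ on $X=G_*\Gamma/\Gamma$.

In part (ii), the Lie algebra $\fg_*$ is generated by the space $\{(\partial_vU,v'):v,v'\in\fh^{(1)}\}$. By Proposition~\ref{set:prop}(i) and the choice of $\theta$, no non-zero rational form on this space has a rational value at $\log\alpha$. Hence the system is ergodic. In both parts, the smallest rational subspace containing $\log\alpha$ contains $\fh^{(1)}$.

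Apply Section~\ref{main:sec} to $X$ with $\alpha_i=\alpha^i$. By the last observation, $\fj$ is normalized by $(iv)_{i=0}^\ell$ for every $v\in\fh^{(1)}$. In both parts, $\fg_*\cap\cQ$ contains a non-zero homogeneous polynomial of weighted degree $\ell$. As $\fh^{(1)}$ generates $\fh$, some $\ell$-fold derivative of this polynomial along $\fh^{(1)}$ is a non-zero constant. Starting from its diagonal copy in $\fj$, we conclude that $\fj$ contains the central element
$$z=(i^\ell\mathbf1)_{i=0}^\ell\in\cQ^{\ell+1}.$$
Therefore every $\overline\mu_n$ is invariant under $\exp(\R z)$.

\subsection{The times in $S$ are exceptional}
Let $\mathcal K$ be the group of polynomial maps $c:\R\to H$ such that the $\fh^{(j)}$-component of $\log c$ has degree less than $j$, for every $j$. These maps satisfy $\delta_{1/s}c(s)\to1$ as $s\to\infty$. Let $\mathcal W$ be the space of polynomial maps $s\mapsto Q_s\in\cQ$ such that $s\mapsto Q_s(c(s))$ has degree less than $\ell$ for every $c\in\mathcal K$. This space is invariant under $\mathcal K$ and is defined by rational linear conditions. Hence
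$$J'=\{(Q_i,c(i))_{i=0}^\ell:Q\in\mathcal W,\ c\in\mathcal K\}$$
is a connected rational subgroup of $G^{\ell+1}$. Taking $c\equiv1$ in the definition of $\mathcal W$ shows that $\sum_i(-1)^i\binom\ell iQ_i(1)=0$ on $J'$. Thus $z$ is not in the Lie algebra of $J'$.

We claim that
\begin{equation}\label{trap:eq}
\bigl(\delta_i(\lambda)\,x\,\delta_i(\lambda)^{-1}\bigr)_{i=0}^\ell\in J'\qquad\text{whenever }P(\lambda)=0\text{ and }x\in G.
\end{equation}
Write $x=(Q,g)$. The map $s\mapsto\delta_s(\lambda)g\delta_s(\lambda)^{-1}$ belongs to $\mathcal K$, so we must show that $s\mapsto\delta_s(\lambda)\cdot Q$ belongs to $\mathcal W$. By linearity, we may assume that $Q=g'\cdot U$. For $c\in\mathcal K$, homogeneity gives
$$s^{-m-1}P\bigl(c(s)\delta_s(\lambda)g'\bigr)=P\bigl(\delta_{1/s}(c(s))\,\lambda\,\delta_{1/s}(g')\bigr)\longrightarrow P(\lambda)=0.$$
So $P(c(s)\delta_s(\lambda)g')$ has degree at most $m$. In both parts, $U(c(s)\delta_s(\lambda)g')$ then has degree less than $\ell$. This proves \eqref{trap:eq}.

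Let $Y=J'\Gamma^{\ell+1}/\Gamma^{\ell+1}$. For $n\in S$ we have $\alpha^{in}=x_\theta^{-1}\delta_i(b_n)\delta_i(\lambda_n)x_\theta$. By \eqref{trap:eq}, the measure $\mu_n$ is supported on $u_nY$, where $u_n=(x_\theta^{-1}\delta_i(b_n))_i$ is bounded.

Let $F$ be the distance to $Y$ in $(G/\Gamma)^{\ell+1}$. The central group $\exp(\R z)$ acts through a circle, and none of its orbits lies in $Y$. By compactness, the average of $F$ on each orbit is at least some $\eta>0$. It follows that
$$\int F(u_n^{-1}y)\,d\mu_n(y)=0,\qquad\int F(u_n^{-1}y)\,d\overline\mu_n(y)\geq\eta\qquad(n\in S).$$
The functions $F(u_n^{-1}\cdot)$ form a precompact family in $C(X^{\ell+1})$. Choose a finite $\eta/4$-net for it, consisting of finite sums of tensor products. Let $\rho_1,\dots,\rho_t$ list the error terms \eqref{dec:eq} of all the tensor products that occur, with multiplicity. Then $\sum_j|\rho_j(n)|\geq\eta/2$ on $S$. By Proposition~\ref{set:prop}(iii), some $\rho_j$ is not in $\GenNz_{m-1}$. By uniqueness of the nil plus null decomposition, the corresponding correlation sequence is not in $\NN+\GenNz_{m-1}$. \qed

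\section{Proof of Theorem~\ref{int:thm}}
By Lemma~\ref{susp:lem}, we may assume that $G$ is connected and simply connected and that $\alpha=\exp A$. Put $k=\ell$ in part (i) and $k=4\ell^2$ in part (ii). As before, $\mu_n$ is the distribution of $(x,\alpha^nx,\dots,\alpha^{\ell n}x)$.

\subsection{Detecting polynomial equations}
The following lemma is a variant of the realization of generalized polynomials on nilmanifolds due to Bergelson and Leibman \cite{BL}.

\begin{lemma}\label{test:lem}
Let $H$ be a graded group with weights at most $k$ and with a lattice $\Lambda$. Let $Z\subseteq\Lambda$ be defined by finitely many conditions of the following two types: $R(\lambda)=0$, with $R$ a rational polynomial of weighted degree at most $k$; or $R(\lambda)\in\Z$, with $R$ any rational polynomial. Then for $\beta\in H$ and $\varphi\in C_c(H)$, the sequence $n\mapsto\sum_{\lambda\in Z}\varphi(\beta^n\lambda^{-1})$ belongs to $\I_k$.
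\end{lemma}
\begin{proof}
Let $\cQ$ be the space of real polynomials of weighted degree at most $k$. In a condition of the first type we may scale $R$ to be integer-valued on $\Lambda$. Its indicator is then $\int_0^1e(\theta R(\lambda))\,d\theta$. A condition of the second type is periodic in $\log\lambda$, so its indicator is a finite combination of linear phases in $\log\lambda$. It therefore suffices to show that the sequences
$$\psi_R(n)=\sum_{\lambda\in\Lambda}\varphi(\beta^n\lambda^{-1})e(R(\lambda)),\qquad R\in\cQ,$$
belong to $\NN_k$. They are bounded uniformly in $R$, and each value depends continuously on $R$.

On the group \eqref{semi:eq}, the continuous function
$$F(Q,g)=\sum_{\lambda\in\Lambda}\varphi(g\lambda^{-1})e\bigl(Q(\lambda g^{-1})\bigr)$$
is right-invariant under $\cQ_\Z\rtimes\Lambda$. With $x=(R,1)$ we have $\psi_R(n)=F(\beta^nx)=F(x(x^{-1}\beta x)^n)$. The element $x^{-1}\beta x=(\beta\cdot R-R,\beta)$ lies in the rational subgroup $\cQ_{<k}\rtimes H$, where $\cQ_{<k}$ consists of the polynomials of weighted degree less than $k$. Assigning weight $k-j$ to homogeneous polynomials of weighted degree $j$ grades this subgroup with weights in $\{1,\dots,k\}$. So it has step at most $k$.
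\end{proof}

\subsection{Limits along ultrafilters}
Let $\fg[s]$ be the Lie algebra of $\fg$-valued polynomials. We identify $\fg$ with the constants. Differentiation in $s$ is denoted by $\partial$ or by a prime, and $\ev$ is evaluation at $s=0,\dots,\ell$. Put
$$\cP=\exp\Bigl(\bigoplus_{j\geq1}s^j\fg_j\Bigr),\qquad\fq=\bigoplus_{j\geq0}s^j\fg_{j+1}.$$
The group $\cP$ is the Hall--Petresco group of polynomial maps $c:\R\to G$ with $c(0)=1$. It is graded by the power of $s$, and it normalizes $\fq$. If $\log c=\sum_js^jc_j$, then the coefficient of $s^{j-1}$ in $c'c^{-1}$ is homogeneous of weighted degree $j$, and equals $jc_j$ plus a polynomial in $c_1,\dots,c_{j-1}$. Hence $c\mapsto c'c^{-1}$ is a bijection $\cP\to\fq$ given by rational polynomials in both directions. The same holds for $c\mapsto c^{-1}c'$.

Fix a lattice $\Lambda$ of rational points of $\cP$ with $\ev(\Lambda)\subseteq\Gamma^{\ell+1}$, and put $a_n(s)=\exp(nsA)$. If $a_n=b\gamma$ in $\cP$, differentiation gives
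\begin{equation}\label{ode:eq}
b^{-1}b'+\gamma'\gamma^{-1}=n\Ad(b^{-1})A=n\Ad(\gamma)A.
\end{equation}

Let $\fu$ be an ultrafilter on $\Z$. We say that a property holds for \emph{most} $n$ if it holds on a set in $\fu$. Limits and asymptotic notation refer to $\fu$. Put $\nu_\fu=\lim\mu_n$.

\begin{lemma}\label{hull:lem}
There are factorizations $a_n=b_n\gamma_n$, with $\gamma_n\in\Lambda$ and $b_n\to b\in\cP$, such that the following hold. Let $\fj\subseteq\fq$ be the smallest rational subalgebra containing $\Ad(\gamma_n)\fg$ for most $n$, and put $J=\exp(\ev\fj)$.
\begin{itemize}
\item[(i)] $\nu_\fu=\ev(b)m_J$.
\item[(ii)] $\fg\subseteq\fj$ and $\partial\fj\subseteq\fj$. For most $n$, both $\gamma_n'\gamma_n^{-1}$ and $b_n^{-1}b_n'$ lie in $\fj$.
\item[(iii)] The smallest complex algebraic set $V$ containing $h_n=\gamma_n'(0)$ for most $n$ is irreducible and contains $0$.
\end{itemize}
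\end{lemma}
\begin{proof}
Start with any factorizations in which $(b_n)$ is bounded. The objects $\fj$ and $V$ exist by the descending chain condition, and $V$ is irreducible because $\fu$ is an ultrafilter. We have $\mu_n=\ev(b_n)m_{H_n}$, where $H_n$ has Lie algebra $\ev(\Ad(\gamma_n)\fg)$. By minimality of $\fj$, every non-zero horizontal character of $J$ is non-zero on $H_n$ for most $n$. Lemma~\ref{equi:lem} gives (i), for any such factorizations.

The elements $u_n=\gamma_n'\gamma_n^{-1}$ have bounded denominators. By \eqref{ode:eq}, they stay within bounded distance of the rational subspace $\fj$. Hence $u_n\bmod\fj$ is constant on a set in $\fu$. Choose $n_0$ in this set with $\Ad(\gamma_{n_0})\fg\subseteq\fj$ and $h_{n_0}\in V$. Replace $(b_n,\gamma_n)$ by $(b_n\gamma_{n_0},\gamma_{n_0}^{-1}\gamma_n)$. This replaces $\fj$ by $\Ad(\gamma_{n_0}^{-1})\fj$, the element $u_n$ by $\Ad(\gamma_{n_0}^{-1})(u_n-u_{n_0})$, and $V$ by $V-h_{n_0}$.

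Now $\fg\subseteq\fj$, $0\in V$, and $u_n\in\fj$ for most $n$. Equation \eqref{ode:eq} gives $b_n^{-1}b_n'\in\fj$. Finally, $\fj$ is generated by the elements $x=\Ad(\gamma_n)v$, with $n$ in any sufficiently small set in $\fu$. These satisfy $x'=[u_n,x]\in\fj$, so $\partial\fj\subseteq\fj$.
\end{proof}

We call the system \emph{reduced} for $\fu$ if no non-zero rational ideal $\fn\subseteq\fg$ satisfies $\fn^{\ell+1}\subseteq\ev\fj$. Here and below, the exponent $\ell+1$ denotes a Cartesian power.

\begin{proposition}\label{jet:prop}
If the system is reduced for $\fu$, then $\fj\cap s^k\fg[s]=0$.
\end{proposition}

If $\fu$ is principal, then $\fj=\fg$ and there is nothing to prove. So assume that $|n|\to\infty$. We first record some facts used in both parts. Put
$$W=\{x'(0):x\in\fj\},\qquad D=\ad A,\qquad y_n=b_n'(0)=nA-h_n.$$
By Lemma~\ref{hull:lem}(ii), $W$ is a rational ideal and $\fj\subseteq\fg+W[s]$. The same lemma then gives
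\begin{equation}\label{modW:eq}
\gamma_n(s)\equiv\exp(sh_n),\qquad b_n(s)\equiv\exp(sy_n)\pmod{\exp W}.
\end{equation}
We have $[h_n,v]=(\Ad(\gamma_n)v)'(0)\in W$ and $h_n/n\to A$. Thus $h_n$, $A$ and $y_n$ are central modulo $W$. Moreover,
\begin{equation}\label{pair:eq}
\text{for $i\neq j$ and $w\in W$, some $x\in\fj$ has $x(i)=0$ and $x(j)=w$.}
\end{equation}
Indeed, $x(j)-x(i)=(\Theta x')(0)$, where the power series $\Theta=(e^{j\partial}-e^{i\partial})/\partial$ acts invertibly on $\partial\fj$, and we may subtract a constant from $x$.

\subsection{Proof of Proposition~\ref{jet:prop} in part (i)}
For $j\geq0$, let
$$\fj\langle j\rangle=\{x:x,sx,\dots,s^jx\in\fj\}.$$
This rational space is invariant under $\partial$ and $\ad\fg$. The constants in $\fj\langle\ell\rangle$ form a rational ideal $\fn$, and $\fn^{\ell+1}\subseteq\ev\fj$ by interpolation. So $\fn=0$. A non-zero $\partial$-invariant space of polynomials contains a non-zero constant. Therefore
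\begin{equation}\label{zero:eq}
\fj\langle\ell\rangle=0.
\end{equation}
If $G$ has step at most $\ell+1$, the elements of $\fq$ have degree at most $\ell$. In that case $s^\ell x\in\fj$ forces $x$ to be constant, and differentiation gives $x\in\fj\langle\ell\rangle=0$.

Now let $\ell\leq3$. We will show that
\begin{equation}\label{div:eq}
\frac{\Ad(\gamma_n)v-v}{s}\in\fj+O(1)\qquad(v\in\fg).
\end{equation}
Let us first see why this suffices. For $v$ in a rational basis, the left side has bounded denominators, so its class modulo $\fj$ is constant on a set in $\fu$. For $n,n'$ in a sufficiently small such set, the differences $\Ad(\gamma_n)v-\Ad(\gamma_{n'})v$ lie in the ideal $\fj\cap s\fj$ of $\fj$. Hence $\fj=\Ad(\gamma_{n'})\fg+(\fj\cap s\fj)$. Evaluating at $0$ shows that $sx\in\fj$ implies $x\in\fj$. Thus $s^\ell x\in\fj$ implies $x\in\fj\langle\ell\rangle=0$.

Write $B_n=\Ad(b_n^{-1})\to B$, so that $\Ad(\gamma_n)=B_ne^{nsD}$. Let $m$ be maximal with $D^m\neq0$. For $0\leq j\leq m$,
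$$n^{-j}\Ad(\gamma_n)D^{m-j}v\longrightarrow s^jBD^mv/j!.$$
So $BD^mv\in\fj\langle m\rangle$, and $m<\ell$ by \eqref{zero:eq}. In particular $D^3=0$, and expansion gives
\begin{equation}\label{expand:eq}
\frac{\Ad(\gamma_n)v-v}{s}=\frac{B_nv-v}{s}+n\Ad(\gamma_n)Dv-\frac{n^2}2\,sB_nD^2v.
\end{equation}
The first term is bounded and the second lies in $\fj$. This proves \eqref{div:eq} unless $m=2$ and $\ell=3$, which we now assume.

Let $\fa$ be the rational ideal of values at $0$ of elements of $\fj\langle2\rangle$. It contains $D^2\fg$. By translation invariance, it is also the set of their values at any other point. Let $i,j,j',j''$ be an ordering of $0,1,2,3$. Bracketing an element from \eqref{pair:eq} with an element of $(s-j')(s-j'')\fj\langle2\rangle$ gives an element of $\fj$ that vanishes at $i,j',j''$. The values of such brackets at $j$ span $[W,\fa]$. Hence $[W,\fa]^4\subseteq\ev\fj$, and so $[W,\fa]=0$.

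Let $\fa_0\subseteq\fa$ be the real ideal generated by $D^2\fg$, and let $Y_n\to Y$ be the restrictions of $\ad y_n$ to $\fa_0$. Since $y_n$ is central modulo $W$, these operators commute with $\ad\fg$, and hence with one another. By \eqref{modW:eq}, $B_n=e^{-sY_n}$ on $\fa_0$. For every $u\in\fa_0$ we have
\begin{equation}\label{rate:eq}
e^{-sY}u\in\fj\langle2\rangle,\qquad s^2e^{-sY_n}u\in\fj+O(1/|n|).
\end{equation}
For $u=D^2v$, the first statement was proved above, and the second follows on dividing $B_ne^{nsD}v\in\fj$ by $n^2$. Applying $\ad\fg$ extends both to $\fa_0$.

Put $Z_n=Y-Y_n$. We claim that $\|Z_n\|=O(1/|n|)$. Otherwise $|n|\|Z_n\|\to\infty$; let $Z=\lim Z_n/\|Z_n\|\neq0$. Subtract $s^2e^{-sY}u$ in the second statement of \eqref{rate:eq}, divide by $\|Z_n\|$, and pass to the limit. This gives $s^3e^{-sY}Zu\in\fj$. With the first statement, we get $e^{-sY}Zu\in\fj\langle3\rangle=0$ for all $u$, a contradiction. Consequently
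$$se^{-sY_n}u=se^{-sY}u+s^2e^{-sY}Z_nu+O(n^{-2})\in\fj+O(n^{-2}).$$
Taking $u=D^2v$ in this estimate and using \eqref{expand:eq} proves \eqref{div:eq}. \qed

\subsection{Proof of Proposition~\ref{jet:prop} in part (ii)}
Let $W=W_1\supseteq W_2\supseteq\cdots$ be the lower central series of $W$. Write $v^{[i]}\in\fg^{\ell+1}$ for the vector with $v$ in coordinate $i$ and zeros elsewhere. For $c\geq1$, define the rational ideal
$$\fn_c=\{v\in\fg:v^{[i]}\in\ev\fj+W_c^{\ell+1}\text{ for all }i\}.$$
Then
\begin{equation}\label{filt:eq}
W\subseteq\fn_1,\qquad\fn_\ell=0,\qquad[\fn_c,\fn_{c'}]\subseteq\fn_{c+c'}.
\end{equation}
For the second statement, fix $j$ and bracket $\ell$ elements from \eqref{pair:eq}, one vanishing at each $i\neq j$. This gives $W_\ell^{\ell+1}\subseteq\ev\fj$, so $\fn_\ell=0$ because the system is reduced. For the third, let $v\in\fn_c$ and $v'\in\fn_{c'}$. Write $v^{[i]}\equiv\sum_jw_j^{[j]}$ modulo $\ev\fj$, with $w_j\in W_c$. Bracketing with the constant $v'$ gives $[v,v']^{[i]}\equiv\sum_j[w_j,v']^{[j]}$. Bracketing $v'^{[j]}$ with the constant $w_j$ puts each summand in $\ev\fj+W_{c+c'}^{\ell+1}$.

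Fix $c$. Let $M$ be the complexification of $W_c/W_{c+1}$, and let $\mathfrak m\subseteq M[s]$ be the complexified image of $\fj\cap W_c[s]$. The operators $D$ and $\ad h$, for $h\in V$, commute on $M$. By \eqref{modW:eq} and the definition of $V$, we have $e^{s\ad h}w\in\mathfrak m$ for all $h\in V$ and $w\in M$.

Since $V$ is irreducible, any $h\in V$ can be joined to $0$ by a piecewise $C^1$ path $h(t)$ in $V$. Put $H(t)=\ad h(t)$, with $H(0)=0$ and $H(1)=H=\ad h$. Expanding the exponential and using commutativity, we find for $j\geq0$ that
$$H^{j+1}\int_0^1t^je^{stH}w\,dt=\int_0^1e^{sH(t)}H(t)^j\dot H(t)w\,dt\in\mathfrak m.$$
Hence $H^{\ell+1}\int_0^1q(t)e^{stH}w\,dt\in\mathfrak m$ for every polynomial $q$ of degree at most $\ell$. Given $j\leq\ell$, choose $q$ with $\int_0^1q(t)t^i\,dt=j!\,\mathbf1_{i=j}$ for $i\leq\ell$, and replace $w$ by $H^{p-\ell-1-j}w$. This gives
$$s^jH^pw\in\mathfrak m+(H^{p+1}M)[s]\qquad(p\geq2\ell+1).$$
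By interpolation and the nilpotency of $H$, we get $(H^{2\ell+1}M)^{\ell+1}\subseteq\ev\mathfrak m$. Since $h_n/n\to A$, the same holds with $D$ in place of $H$.

A word $T$ of length $4\ell+1$ in $D$ and $\ad h_n$ contains one of these letters at least $2\ell+1$ times. Thus $(TW_c)^{\ell+1}\subseteq\ev\fj+W_{c+1}^{\ell+1}$. As $T$ preserves $\ev\fj$, it follows that $T\fn_c\subseteq\fn_{c+1}$. Each letter maps $\fg$ into $\fn_1$, so
\begin{equation}\label{word:eq}
\text{a word of length $j\geq1$ in $D$ and $\ad h_n$ maps $\fg$ into $\fn_{\lceil j/(4\ell+1)\rceil}$.}
\end{equation}

Put $\mathfrak r=\bigoplus_{j\geq1}s^j\fn_{\lceil j/(4\ell+2)\rceil}$. By \eqref{filt:eq}, both $\mathfrak r$ and $\fg+\mathfrak r$ are rational Lie algebras. Their elements have degree at most $(\ell-1)(4\ell+2)<4\ell^2$. Consider
$$z_n=\exp(-sy_n)\exp(nsA)\exp(-sh_n)\in\cP.$$
The linear term of $\log z_n$ vanishes. For $j\geq2$, its coefficient of $s^j$ is a combination of words of length $j-1$ applied to $A$ or $h_n$. By \eqref{word:eq}, $z_n$ belongs to the rational subgroup $\mathcal R=\cP\cap\exp\mathfrak r$.

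The elements
$$\gamma_n\exp(-sh_n)=b_n^{-1}\exp(sy_n)z_n$$
lie in a fixed lattice, and their cosets in $\cP/\mathcal R$ are bounded. These cosets therefore equal a single coset $w\mathcal R$, with $w$ rational, for most $n$. By \eqref{word:eq} again, $e^{s\ad h_n}\fg\subseteq\fg+\mathfrak r$. Hence $\Ad(w^{-1}\gamma_n)\fg\subseteq\fg+\mathfrak r$ for most $n$, and so $\Ad(w^{-1})\fj\subseteq\fg+\mathfrak r$. Since $\Ad(w^{-1})$ is $\R[s]$-linear, no non-zero element of $\fj$ is divisible by $s^{4\ell^2}$. \qed

\subsection{Completing the proof}
The space $\I_k$ is a closed unital subalgebra of $\ell^\infty(\Z)=C(\beta\Z)$, invariant under conjugation. Suppose that two ultrafilters $\fu$ and $\fu'$ give the same limit to every sequence in $\I_k$. We will prove that $\nu_\fu=\nu_{\fu'}$. The Stone--Weierstrass theorem then places $n\mapsto\int F\,d\mu_n$ in $\I_k$ for every continuous $F$. The case of bounded measurable $f_i$ follows by approximation, as in Section~\ref{main:sec}.

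By Lemma~\ref{hull:lem}(i), $\nu_\fu$ is the unique probability measure on its support that is invariant under the identity component of the stabilizer of that support. The same holds for $\nu_{\fu'}$. By symmetry, it therefore suffices to prove that
\begin{equation}\label{supp:eq}
\operatorname{supp}\nu_{\fu'}\subseteq\operatorname{supp}\nu_\fu.
\end{equation}

Let $N$ be the largest connected rational normal subgroup of $G$ such that $\nu_\fu$ is $N^{\ell+1}$-invariant. Then $\nu_\fu$ is the unique $N^{\ell+1}$-invariant lift of its image in $(G/N\Gamma)^{\ell+1}$. It is thus enough to prove \eqref{supp:eq} for the quotient system, which is reduced for $\fu$ by maximality of $N$. We pass to this quotient and apply Lemma~\ref{hull:lem} and Proposition~\ref{jet:prop}.

Let $c\mapsto\overline c$ be the quotient map from $\cP$ to the graded group $\overline\cP$ obtained by discarding the weights greater than $k$. Consider the conditions
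\begin{equation}\label{cond:eq}
c'c^{-1}\in\fj+s^k\fg[s],\qquad\Ad(c)\fg\subseteq\fj+s^{k+1}\fg[s].
\end{equation}
They depend only on $\overline c$, and are rational polynomial equations of weighted degree at most $k$. If they hold, Proposition~\ref{jet:prop} gives a unique $u\in\fj$ with $u\equiv c'c^{-1}\pmod{s^k}$. Let $\sigma=\sigma(\overline c)\in\cP$ be the solution of $\sigma'\sigma^{-1}=u$. It is a lift of $\overline c$, and it is given by rational polynomials in $\overline c$. We claim that
\begin{equation}\label{lift:eq}
\Ad(\sigma(\overline c))\fg\subseteq\fj.
\end{equation}
Indeed, $x=\Ad(\sigma)v$ solves $x'=[u,x]$. Choose $\widetilde x\in\fj$ with $\widetilde x\equiv x\pmod{s^{k+1}}$. Then $\widetilde x'-[u,\widetilde x]\in\fj\cap s^k\fg[s]=0$. So $\widetilde x$ solves the same initial value problem as $x$, and $x=\widetilde x\in\fj$.

Let $Z$ be the set of $\lambda\in\overline\Lambda$ that satisfy \eqref{cond:eq} and $\sigma(\lambda)\in\Lambda$. The last condition says that the Mal'cev coordinates of $\sigma(\lambda)$ are integers, so Lemma~\ref{test:lem} applies to $Z$. For $\fu$-most $n$ we have $\sigma(\overline\gamma_n)=\gamma_n$ and $\overline\gamma_n\in Z$. If $\varphi\in C_c(\overline\cP)$ is non-negative and $\varphi(\overline b)>0$, it follows that the sequence
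$$n\longmapsto\sum_{\lambda\in Z}\varphi(\overline a_n\lambda^{-1})$$
has a positive limit along $\fu$. It belongs to $\I_k$, so its limit along $\fu'$ is positive too. When the support of $\varphi$ is small, at most one $\lambda$ contributes. Shrinking the support, we obtain $\lambda_n\in Z$ with $\overline a_n\lambda_n^{-1}\to\overline b$ along $\fu'$.

Put $\widetilde\gamma_n=\sigma(\lambda_n)\in\Lambda$ and $\widetilde b_n=a_n\widetilde\gamma_n^{-1}$. By \eqref{ode:eq} and \eqref{lift:eq}, we have $\widetilde b_n^{-1}\widetilde b_n'\in\fj$. Along $\fu'$, these elements converge modulo $s^k$ to $b^{-1}b'\in\fj$. By Proposition~\ref{jet:prop} they converge in $\fj$, and hence $\widetilde b_n\to b$. Finally, \eqref{lift:eq} shows that $\mu_n$ is supported on $\ev(\widetilde b_n)J\Gamma^{\ell+1}/\Gamma^{\ell+1}$. Passing to the limit along $\fu'$ gives \eqref{supp:eq}. \qed

\end{document}
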